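\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}

\newcommand{\ol}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Riemannian foliations with dense leaves]{A short proof of the topological characterization of Riemannian foliations with dense leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

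\maketitle

\tableofcontents

\section*{Introduction}

The holonomy of a Riemannian foliation preserves a transverse metric, and is therefore equicontinuous. E.~Ghys \cite[Appendix~E]{molino} asked how much of the theory of these foliations depends on that property alone. J.~A. \'Alvarez L\'opez and A.~Candel introduced strongly equicontinuous foliated spaces in \cite{equicont}, and proved the following result in \cite{description}. As in their work, foliated spaces are locally compact and Polish, and ``Riemannian'' means that the holonomy pseudogroup consists of local isometries of a Riemannian manifold.

\begin{maintheorem}[\'Alvarez L\'opez--Candel]
For a compact foliated space $(X,\FF)$ with a dense leaf, the following conditions are equivalent:
\begin{enumerate}
\item $\FF$ is a Riemannian foliation.
\item $X$ is locally connected and of finite dimension, the holonomy pseudogroup of $\FF$ is strongly equicontinuous, and both this pseudogroup and its closure are quasi-analytic.
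\end{enumerate}
\end{maintheorem}

The purpose of this paper is to give a short proof. The original one starts from the isometrization and minimality theorems of \cite{equicont}, and builds a locally compact local group $G$ acting on a transversal. It shows that $G$ has finite dimension, using dimension theory and a local version of \cite[Theorem~6.2.2]{mz}. It then splits $G$ and its isotropy group into Lie and zero-dimensional factors, and eliminates the latter. Three theorems of R.~Jacoby \cite{jacoby} are invoked: approximation by Lie groups, the splitting theorem, and the theorem on small subgroups. Jacoby's proofs are flawed, and these results now rest on \cite{goldbring,globalizing}.

The proof below keeps the local group and the approximation theorem, which is its only deep input. The isometrization and minimality theorems, the bound on $\dim G$, the splittings and the theorem on small subgroups all disappear. There are two reasons for this. First, local connectedness is used from the outset. It quickly gives a compact set of maps on a fixed open set, and the local group is read off from this set. Second, the argument measures the transversal rather than the group. Each Lie quotient $G/N$ gives an embedding into the transversal of the product of a ball and an $N$-orbit. When the dimension of the ball is maximal, local connectedness forces the ball to be a neighborhood, and it is the desired chart. The only fact of dimension theory in this argument is that a space containing a $q$-ball has dimension at least $q$.

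The proof occupies Sections~\ref{s:actions}--\ref{s:metric}. Section~\ref{s:closure} is a supplement, not needed for the theorem. It uses the same chart to show that the quasi-analyticity of the closure follows from the other conditions in~(2), a point left open in \cite[Section~6]{description}.

Several ideas come from earlier work. The passage from a pseudogroup to a local group is due to M.~Kellum \cite{kellum} and to \cite{description}; see \cite{moreira} for its treatment with germs. Lemma~\ref{l:extension} is a locally connected variant of \cite[Proposition~8.9]{equicont}. Proposition~\ref{p:chart} is a local counterpart of the Montgomery--Zippin theorem on transitive actions \cite[Chapter~VI]{mz}, and lifting one-parameter subgroups to bound the dimensions of the approximating coset spaces is a classical device in that setting; see \cite{tao} for actions on manifolds. The global theorem cannot simply be quoted, because a local isotropy group need not be the germ of a closed subgroup. Invariant metrics on local coset spaces also appear in the work of N.~Lebedeva and A.~Nepechiy \cite{lebedeva} on $C^0$-Riemannian manifolds. Predecessors of the theorem are due to R.~Sacksteder \cite{sacksteder} in codimension one, to Kellum \cite{kellum} under Lipschitz hypotheses, and to C.~Tarquini \cite{tarquini} for transversely conformal foliations.

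\section{Local actions on locally connected spaces}\label{s:actions}

Only the germs of local groups and local actions will matter, so the following definitions suffice.

\begin{defn}
A \emph{local group} is a Hausdorff space $G$ with a point $e$, a continuous product defined near $(e,e)$ and a continuous inversion defined near $e$, such that the group identities hold for elements close to $e$.

A \emph{local action} of $G$ at a point $x_0$ of a space $Z$ is a continuous map $(g,x)\mapsto gx\in Z$, defined near $(e,x_0)$, such that $ex=x$ and $g(hx)=(gh)x$ for $(g,h,x)$ close to $(e,e,x_0)$. It is \emph{locally transitive} if $Ox_0$ is a neighborhood of $x_0$ for every small neighborhood $O$ of $e$.
\end{defn}

Two known results are needed. The first is the approximation theorem. It is the Gleason--Yamabe theorem \cite[Section~4.6]{mz}, which applies to local groups by the work of I.~Goldbring \cite{goldbring} and of L.~van den Dries and Goldbring \cite[Theorem~1.1]{globalizing}.

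\begin{theorem}\label{t:approximation}
Every locally compact metrizable local group is locally isomorphic to a locally compact group $G$ with compact normal subgroups $N_1\supset N_2\supset\cdots$ such that $\bigcap_nN_n=\{e\}$ and each $G/N_n$ is a Lie group.
\end{theorem}

The second is the closed subgroup theorem of elementary Lie theory, in its local form \cite[Chapter~7]{pontryagin}.

\begin{theorem}\label{t:cartan}
Let $O$ be a neighborhood of $e$ in a Lie group, and let $H\ni e$ be a compact set with $(H^{-1}H)\cap O\subset H$. Then, near $e$, the set $H$ is an analytic submanifold, the exponential of a neighborhood of $0$ in a Lie subalgebra.
\end{theorem}

The next proposition is the main step of the proof.

\begin{prop}\label{p:chart}
Let $Z$ be a locally connected, finite dimensional Polish space. Suppose that a locally compact metrizable local group $G$ has a locally transitive local action at $x_0\in Z$. Then there are continuous local one-parameter subgroups $\alpha_1,\dots,\alpha_q$ of $G$ such that, with
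$$
\sigma(t)=\alpha_1(t_1)\cdots\alpha_q(t_q)\;,\qquad c(t)=\sigma(t)x_0\;,
$$
the map $c$ is a homeomorphism of a neighborhood of $0\in\R^q$ onto a neighborhood of $x_0$. Moreover, near $(e,x_0)$, the action factors through a continuous local homomorphism to a Lie group $L$ whose local action is analytic in the chart $c$.
\end{prop}

\begin{proof}
We may take $G$ and $N_n$ as in Theorem~\ref{t:approximation}. Let $\pi_n:G\to G_n=G/N_n$ be the projection, and let $\fg_n$ be the Lie algebra of $G_n$. By compactness, every neighborhood of $e$ contains $N_n$ for large $n$. So, after discarding finitely many indices, there is a compact symmetric neighborhood $O=ON_1$ of $e$ such that the rules of an action hold for $g,h\in O$ and $x\in Ox_0$. Put
$$
H=\{g\in O\mid gx_0=x_0\}\;,\qquad H_n=\pi_n(H)\;.
$$
Since $O=ON_n$, Theorem~\ref{t:cartan} applies to $H_n$ and $\pi_n(O)$. Let $\fh_n$ be the resulting subalgebra, and let $q_n=\dim\fg_n/\fh_n$.

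\emph{Step 1: an embedded product.}
Fix $n$ and write $q=q_n$. Every one-parameter subgroup $\exp(sY_n)$ of $G_n$ lifts to $G$. Indeed, lift $Y_n$ successively to $Y_m\in\fg_m$ for $m>n$. The nested compact cosets $\pi_m^{-1}(\exp sY_m)$ meet in a single point $\alpha(s)$, and $\alpha$ is a continuous homomorphism because every $\pi_m\alpha$ is one. Let $\alpha_1,\dots,\alpha_q$ be obtained in this way from a basis of a complement of $\fh_n$ in $\fg_n$, and define $\sigma$ and $c$ as in the statement. By the inverse function theorem,
\begin{equation}\label{e:coordinates}
\R^q\times H_m\to G_m\;,\qquad(t,h)\mapsto\pi_m(\sigma(t))\,h\;,
\end{equation}
is an analytic local diffeomorphism at $(0,e)$ when $m=n$. Hence there is a closed ball $B\subset\R^q$ around $0$ such that $\sigma(B)^{-1}\sigma(B)\subset O$ and, for $t,t'\in B$,
$$
\pi_n\bigl(\sigma(t)^{-1}\sigma(t')\bigr)\in H_n\Longrightarrow t=t'\;.
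$$
Let $F=N_nx_0$, and consider the map
$$
\Phi:B\times F\to Z\;,\qquad\Phi(t,y)=\sigma(t)y\;.
$$
If $\sigma(t)ux_0=\sigma(t')u'x_0$ with $u,u'\in N_n$, then $u^{-1}\sigma(t)^{-1}\sigma(t')u'\in H$. So $t=t'$, and then $ux_0=u'x_0$. Thus $\Phi$ is injective, and it is an embedding by compactness. In particular, $q_n\le\dim Z$.

\emph{Step 2: the largest ball.}
Now take $n$ with $q_n$ maximal, and let $m\ge n$. The natural surjection $\fg_m/\fh_m\to\fg_n/\fh_n$ must be an isomorphism, so \eqref{e:coordinates} is a local diffeomorphism at $(0,e)$ for this $m$ too. Therefore $\sigma(B)N_mH$ is a neighborhood of $e$ in $G$. By local transitivity,
\begin{equation}\label{e:neighborhood}
\Phi(B\times N_mx_0)\ \text{is a neighborhood of $x_0$ in $Z$}\;.
\end{equation}
Intersecting with $F=\Phi(\{0\}\times F)$, we see that $N_mx_0$ is a neighborhood of $x_0$ in $F$. The group $N_n$ acts transitively on $F$ and permutes the $N_m$-orbits. So these orbits are all open in $F$, and hence also closed.

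\emph{Step 3: local connectedness.}
By \eqref{e:neighborhood}, the image of $\Phi$ contains a connected neighborhood $C$ of $x_0$. The projection of $\Phi^{-1}(C)$ to $F$ is connected and contains $x_0$, so it lies in $\bigcap_{m\ge n}N_mx_0=\{x_0\}$. Thus $C\subset c(B)$, which shows that $c$ is a chart. It also follows that $C\cap F=\{x_0\}$.

Choose $m\ge n$ with $N_mx_0\subset C$. Then $N_m$ fixes $x_0$. It even fixes the neighborhood $Ox_0$ pointwise, because $ugx_0=g(g^{-1}ug)x_0=gx_0$ for $u\in N_m$ and $g\in O$. So the local action factors through $L=G_m$. Let $\tau$ be the $\R^q$-component of the local inverse of \eqref{e:coordinates}. Then $ax_0=c(\tau(a))$ for $a\in L$ near $e$. In the chart $c$, the action of $L$ is therefore the analytic map $(a,t)\mapsto\tau\bigl(a\,\pi_m(\sigma(t))\bigr)$.
\end{proof}

\section{Extension of germs in equicontinuous pseudogroups}\label{s:germs}

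Let $\HH$ be a pseudogroup of local homeomorphisms of a locally compact Polish space $Z$. The following terminology is taken from \cite{haefliger85,haefliger02,equicont}.

The pseudogroup is \emph{transitive} if some orbit is dense. It is \emph{compactly generated} if there are a relatively compact open set $U$ meeting all orbits and a finite symmetric set $E$ generating $\HH|_U$, such that each $g\in E$ has an extension $\bar g\in\HH$ with $\ol{\dom g}\subset\dom\bar g$. We may suppose that $\id_U\in E$.

\emph{Strong equicontinuity} provides an open cover $\{Z_i\}$ of $Z$, metrics $d_i$ inducing the topologies of the $Z_i$, and a symmetric generating set $S\subset\HH$ closed under composition, with the following property. For each $\epsilon>0$ there is a $\delta>0$ such that
\begin{equation}\label{e:equicontinuity}
d_i(x,y)<\delta\Longrightarrow d_j(s(x),s(y))<\epsilon
\end{equation}
whenever $s\in S$, $x,y\in Z_i\cap\dom s$ and $s(x),s(y)\in Z_j$. (The definition also has a compatibility condition between the $d_i$, which is vacuous for a single metric and will not be used.) We may suppose that $S$ is closed under restriction to open sets. Then every germ of $\HH$ is the germ of an element of $S$.

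The \emph{closure} $\ol\HH$ is the pseudogroup of those homeomorphisms between open sets that are, on a neighborhood of each point, limits of elements of $S$ in the compact-open topology. The statement of the theorem presupposes that it is well defined \cite[Theorem~12.1]{equicont}, and we work with any set $S$ that serves to define it.

Finally, a pseudogroup is \emph{quasi-analytic} if, for each of its elements $h$, the set of points where $h$ has the germ of the identity is closed in $\dom h$. This gives the \emph{identity principle}: two maps on a connected open set, all of whose germs belong to the pseudogroup, are equal if they have the same germ at one point. Indeed, the set where their germs agree is open and closed.

For the rest of this section, $Z$ is locally connected, and $\HH$ is transitive, compactly generated, strongly equicontinuous and quasi-analytic. Fix $U$, $E$ and $S$ as above, a point $x_0\in U$ with dense orbit, and any metric $d$ inducing the topology of $Z$. Open balls $B(x,r)$ and diameters refer to $d$.

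\begin{lemma}\label{l:extension}
For each $\epsilon>0$ there is a $\delta(\epsilon)>0$ such that the following holds for every connected open set $C\subset U$ with $\diam C<\delta(\epsilon)$ and every $x\in C$.
\begin{enumerate}
\item[(a)] If $s\in S$ is defined on $C$ and $s(x)\in U$, then $s(C)\subset B(s(x),\epsilon)$.
\item[(b)] Every germ of $\HH$ with source $x$ and target in $U$ is the germ of an element of $S$ with domain $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails for $s_n$, $C_n$ and $x_n$, with $\diam C_n\to0$. After passing to a subsequence, $x_n\to x\in Z_i$ and $s_n(x_n)\to z\in Z_j$ for some $i,j$. Take $0<\eta\le\epsilon$ with $B(z,2\eta)\subset Z_j$. By connectedness, there are points $y_n\in C_n$ with $d(s_n(x_n),s_n(y_n))=\eta$. Then $y_n\to x$, and $s_n(y_n)\in Z_j$ for large $n$. So \eqref{e:equicontinuity} gives $s_n(y_n)\to z$, a contradiction.

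For (b), the Lebesgue number lemma gives a $\rho>0$ such that $\bar g|_{B(y,\rho)}$ is defined and belongs to $S$ for all $g\in E$ and $y\in\dom g$. Decrease $\delta(\epsilon)$ so that it is at most $\rho$ and at most the number given by (a) for $\rho$. Write the germ as $g_k\circ\dots\circ g_1$ with $g_l\in E$, let $x=y_0,y_1,\dots,y_k\in U$ be the successive images of $x$, and put $s_l=\bar g_l|_{B(y_{l-1},\rho)}$. Then $s_1$ is defined on $C$. If $s_l\circ\dots\circ s_1\in S$ is defined on $C$ and $l<k$, then by (a) it maps $C$ into $B(y_l,\rho)=\dom s_{l+1}$. By induction, $s_k\circ\dots\circ s_1$ is defined on $C$.
\end{proof}

By (a) and local connectedness, the elements of $S$ that have a fixed domain $W\subset U$ and take values in $U$ form an equicontinuous family. By Ascoli's theorem, this family is relatively compact in the metrizable space $C(W,Z)$ of continuous maps.

Take $\epsilon_0>0$ with $B(x_0,3\epsilon_0)\subset U$, and a connected open neighborhood $V\subset B(x_0,\epsilon_0)$ of $x_0$ with $\diam V<\delta(\epsilon_0)$. Let
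$$
\Gamma=\{s\in S\mid\dom s=V,\ s(V)\cap V\ne\emptyset\}\;,
$$
and let $P$ be the closure of $\Gamma$ in $C(V,Z)$. The maps in $\Gamma$ take values in $B(x_0,2\epsilon_0)$. So $P$ is compact, and its elements take values in $U$.

\begin{lemma}\label{l:P}
The following properties hold.
\begin{enumerate}
\item[(a)] Every $\HH$-orbit meets every neighborhood of $x_0$, and every point of $V$ is $g(x_0)$ for some $g\in P$.
\item[(b)] Every germ of $\ol\HH$ with source and target in $V$ is the germ of an element of $P$.
\item[(c)] Every germ of an element of $P$ is a germ of $\ol\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y\in U$ and $\epsilon>0$. A connected open neighborhood $C\subset U$ of $y$ with $\diam C<\delta(\epsilon)$ contains a point $x$ of the orbit of $x_0$. By Lemma~\ref{l:extension}, some $s\in S$ with domain $C$ sends $x$ to $x_0$, and $s(y)\in B(x_0,\epsilon)$. For the second assertion, the compact set $\{g(x_0)\mid g\in P\}$ contains $\HH(x_0)\cap V$ by Lemma~\ref{l:extension}(b), and hence contains $V$.

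(b) Let $h=\lim h_n$ on a connected open neighborhood $C\subset V$ of $x$, where $h_n\in S$ and $h(x)\in V$. For large $n$, the germ of $h_n$ at $x$ extends to some $s_n\in\Gamma$, and $s_n=h_n$ on $C$ by the identity principle. Any limit point of $(s_n)$ in $P$ equals $h$ on $C$.

(c) Let $g=\lim s_n$ with $s_n\in\Gamma$, and let $x\in V$. Take a closed ball in $V$ with center $x$ and radius $\eta>0$, and a connected open neighborhood $W\subset U$ of $g(x)$ with $\diam W<\delta(\eta)$. For large $n$, the germ of $s_n^{-1}$ at $s_n(x)$ extends to a map $f_n:W\to B(x,\eta)$ in $S$. A subsequence converges to some $f:W\to V$. By the identity principle, $s_n\circ f_n=\id_W$; as $s_n$ is injective, also $f_n\circ s_n=\id$ on $s_n^{-1}(W)$. In the limit, $g\circ f=\id_W$ and $f\circ g=\id$ on $g^{-1}(W)$. Thus $g:g^{-1}(W)\to W$ is a homeomorphism, and it belongs to $\ol\HH$.
\end{proof}

\section{The theorem for pseudogroups}\label{s:pseudogroups}

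\begin{defn}
A pseudogroup on $Z$ is \emph{Riemannian} if $Z$ has a structure of smooth Riemannian manifold for which all its elements are local isometries.
\end{defn}

As in \cite{description}, the theorem is deduced from its version for pseudogroups.

\begin{theorem}\label{t:pseudogroups}
A transitive, compactly generated pseudogroup $\HH$ on a locally compact Polish space $Z$ is Riemannian exactly when $Z$ is locally connected and of finite dimension, $\HH$ is strongly equicontinuous, and both $\HH$ and $\ol\HH$ are quasi-analytic.
\end{theorem}

To obtain the theorem of the introduction, take a finite regular cover of $X$ by flow boxes $\R^p\times T_i$. The holonomy pseudogroup acts on $Z=\bigsqcup_iT_i$. It is compactly generated because $X$ is compact \cite{haefliger02}, and transitive because there is a dense leaf. The space $X$ is locally connected and finite dimensional if and only if $Z$ is, and the remaining conditions concern the holonomy pseudogroup by definition.

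The necessity of the conditions in Theorem~\ref{t:pseudogroups} is standard. Let $\HH$ be Riemannian. Then $Z$ is a manifold, of constant dimension by transitivity. Let $d$ be the Riemannian distance truncated at $1$. The elements of $\HH$ that preserve $d$ generate $\HH$, are closed under composition and inversion, and satisfy \eqref{e:equicontinuity}. Next, a local isometry $h$ satisfies
$$
h\circ\exp_x=\exp_{h(x)}\circ\,dh_x
$$
on a ball in $T_xZ$ that depends only on $x$ and $\dom h$. Passing to subsequences along which the differentials at $x$ converge, this shows that $\ol\HH$ consists of local isometries. It also shows that $h$ is the identity near $x$ when $h(x)=x$ and $dh_x=\id$, which is a closed condition on $x$. So $\HH$ and $\ol\HH$ are quasi-analytic.

\section{Construction of the invariant metric}\label{s:metric}

This section proves that the conditions of Theorem~\ref{t:pseudogroups} are sufficient. We keep the notation of Section~\ref{s:germs}. By Lemma~\ref{l:P} and the identity principle for $\ol\HH$, each germ of $\ol\HH$ with source and target in $V$ is the germ of \emph{exactly one} element of $P$.

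Let $G=\{g\in P\mid g(x_0)\in V\}$, an open subset of $P$, and let $e=\id_V$. For $g,h\in G$ with $g(h(x_0))\in V$, let $gh\in G$ be the element with the same germ as $g\circ h$ at $x_0$. For $h\in G$, let $h^{-1}\in P$ be the element whose germ at $h(x_0)$ inverts the germ of $h$ at $x_0$. By the identity principle,
\begin{equation}\label{e:product}
gh=g\circ h\quad\text{and}\quad h^{-1}\circ h=\id\quad\text{on }C
\end{equation}
for every connected open neighborhood $C\subset V$ of $x_0$ with $h(C)\subset V$. Finally, put
$$
K=\{k\in P\mid k(x_0)=x_0\}\;.
$$

\begin{lemma}\label{l:local group}
These operations are continuous. They make $G$ a locally compact metrizable local group acting locally at $x_0$, and $K$ a compact group.
\end{lemma}

\begin{proof}
Let $g_n\to g$ and $h_n\to h$. Choose $C$ with compact closure in $V\cap\{x\mid h(x)\in V\}$. Then \eqref{e:product} applies to $g_n$ and $h_n$ on $C$ for large $n$. So any limit point of $(g_nh_n)$ in the compact space $P$ equals $g\circ h$ on $C$, and must be $gh$. Likewise, any limit point $f$ of $(h_n^{-1})$ satisfies $f\circ h=\id$ on $C$, and must be $h^{-1}$.

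A single $C$ serves in \eqref{e:product} for all $h$ near $e$, and $h(x_0)\in C$ for such $h$. Hence evaluation satisfies the rules of a local action, and the group identities near $e$ follow by comparing germs. The set $K$ is closed in $P$, and is identified with the group of germs of $\ol\HH$ with source and target $x_0$.
\end{proof}

\begin{lemma}\label{l:transitive}
The local action of $G$ is locally transitive.
\end{lemma}

\begin{proof}
Let $x_n\to x_0$ in $V$. By Lemma~\ref{l:P}(a), $x_n=g_n(x_0)$ with $g_n\in G$. Along a subsequence, $g_n\to k\in K$. Then $g_nk^{-1}\to e$ and $(g_nk^{-1})(x_0)=x_n$. So, if $O$ is a neighborhood of $e$, no sequence converging to $x_0$ avoids $Ox_0$.
\end{proof}

Proposition~\ref{p:chart} now provides $\alpha_i$, $\sigma$, $c$ and $L$. It says that the elements near $e$ are analytic in the chart $c$. The rest of the isotropy group is handled by conjugation.

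\begin{lemma}\label{l:analytic}
In the chart $c$, every $k\in K$ is analytic near $x_0$.
\end{lemma}

\begin{proof}
For $g$ near $e$, put $\kappa(g)=(kg)k^{-1}$. By \eqref{e:product}, it equals $k\circ g\circ k^{-1}$ on a fixed neighborhood of $x_0$. So $\kappa$ is a continuous local homomorphism, and $k(g(x_0))=\kappa(g)x_0$. Hence, for small $t$,
$$
k(c(t))=\kappa(\alpha_1(t_1))\cdots\kappa(\alpha_q(t_q))\,x_0\;.
$$
The image of each $\kappa\circ\alpha_i$ in $L$ is a continuous local one-parameter subgroup of a Lie group, and is therefore analytic. So the right-hand side is analytic in $t$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:pseudogroups}]
Let $M$ be the image under $c$ of a small open ball around $0$. The homomorphism $K\to\operatorname{GL}(T_{x_0}M)$, $k\mapsto dk_{x_0}$, is continuous near $e$ because the action factors through $L$ there. So it is continuous, and averaging gives a $K$-invariant inner product on $T_{x_0}M$. Carry it to $T_{c(t)}M$ by the differential at $x_0$ of the local diffeomorphism $\sigma(t)$. Since $(t,x)\mapsto\sigma(t)x$ is analytic, this defines an analytic Riemannian metric on $M$.

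Suppose that $h\in\HH$ sends $c(t)\in M$ to $c(t')\in M$. The germ of $\sigma(t')^{-1}\circ h\circ\sigma(t)$ at $x_0$ is the germ of an element of $K$. Hence $h$ is analytic near $c(t)$, and its differential at that point is an isometry. Thus $\HH|_M$ consists of local isometries.

By Lemma~\ref{l:P}(a), $M$ meets every orbit. The elements of $\HH$ with image in $M$ therefore form an atlas of $Z$ whose changes of coordinates lie in $\HH|_M$. Pulling back the metric by these charts makes $Z$ a Riemannian manifold on which $\HH$ acts by local isometries.
\end{proof}

\section{The hypothesis on the closure}\label{s:closure}

Whether $\ol\HH$ inherits quasi-analyticity from $\HH$ in Theorem~\ref{t:pseudogroups} is discussed in \cite[Section~6]{description}. For the analogous problem on other transversals, see \cite{barral,wild}. Proposition~\ref{p:chart} does not require the action to be effective, and this leads to a positive answer.

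\begin{theorem}
Let $\HH$ be a transitive, compactly generated, strongly equicontinuous and quasi-analytic pseudogroup on a locally connected, finite dimensional, locally compact Polish space. Then $\ol\HH$ is quasi-analytic, and hence $\HH$ is Riemannian.
\end{theorem}

The idea is to complete $\Gamma$ for a topology in which conjugations are continuous by construction. It is borrowed from the theory of locally compact models of approximate groups \cite{hrushovski}, \cite[Section~6]{bgt}, \cite{machado}.

\begin{proof}
All of Section~\ref{s:germs} applies. The set $\Gamma$ is countable, since its elements are determined by their germs at $x_0$ and $E$ is finite. By Lemma~\ref{l:extension}(b) and the identity principle for $\HH$, the product and inversion of Section~\ref{s:metric} make sense within $\Gamma$ and satisfy \eqref{e:product}.

Write $|g|=d(g(x_0),x_0)$. Since $\Gamma$ is equicontinuous, $|gh|$ and $|g^{-1}|$ tend to $0$ with $|g|$ and $|h|$. For the same reason, a single $C$, with compact closure in $V$, serves in \eqref{e:product} whenever $|h|$ is small. So the group identities hold among the elements with $|\cdot|$ small. Put
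$$
A_r=\{g\in\Gamma\mid|g|<r,\ |g^{-1}|<r\}\;.
$$
Fix $A=A_r$, with $r$ so small that all products of at most $100$ elements of $A$ are small in this sense and send $x_0$ into $C$. Let $\WW$ be the smallest family of subsets of $A$ that contains $A_{r/n}$ for all $n\ge1$, and is closed under finite intersections and under the operations
$$
W\mapsto W^a=\{g\in A\mid a^{-1}ga\in W\}\qquad(a\in A)\;.
$$
It is a countable family of symmetric sets containing $e$.

\begin{claim}
Each $W\in\WW$ has the following properties:
\begin{enumerate}
\item[(i)] $W_1W_1\subset W$ for some $W_1\in\WW$.
\item[(ii)] Every sequence in $A^4$ has a subsequence $(g_i)$ with $g_i^{-1}g_j\in W$ for all $i,j$.
\end{enumerate}
\end{claim}

For $A_{r/n}$, property (i) follows from the behavior of $|\cdot|$ noted above. For (ii), make $g_i(x_0)$ converge in $\ol C$, and apply equicontinuity to
$$
|g_i^{-1}g_j|=d\bigl(g_i^{-1}(g_j(x_0)),\,g_i^{-1}(g_i(x_0))\bigr)\;.
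$$
Both properties pass to finite intersections. Suppose that they hold for $W$. Then $W^a$ satisfies (i) with $W_1^a\cap A_{r/n}$ for large $n$. For (ii), first arrange that all $g_i^{-1}g_j$ lie in $A$, and then apply (ii) for $W$ to the sequence $g_1^{-1}g_ia$ in $A^2$. This proves the claim.

Consequently, the sets $\{(g,h)\mid g^{-1}h\in W\}$ form a countable base of a totally bounded uniformity on $A^4$. Its Hausdorff completion $Q$ is compact and metrizable.

Given $W\in\WW$, choose $W_1\in\WW$ with $W_1W_1W_1\subset W$, and a finite set $F\subset A^2$ with $A^2\subset FW_1$. By the definition of $\WW$, some $W_2\in\WW$ satisfies $f^{-1}W_2f\subset W_1$ for all $f\in F$. Then $h^{-1}W_2h\subset W$ for all $h\in A^2$. The identities
$$
(gh)^{-1}(g'h')=\bigl(h^{-1}(g^{-1}g')h\bigr)(h^{-1}h')\;,\qquad gh^{-1}=g(h^{-1}g)g^{-1}
$$
now show that the product and inversion are uniformly continuous on $A^2$. They extend to the closure of its image in $Q$, and the group identities hold on the closure $\ol A$ of the image of $A$.

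Next, take an open ball $D\subset C$ around $x_0$ so small that every $g\in\Gamma$ with $g(x_0)\in D$ belongs to $A$. The points of $D$ of the form $a(x_0)$, $a\in A$, are dense in $D$. Evaluation at such a point is uniformly continuous on $A^4$. Indeed, if $g^{-1}h\in(A_{r/n})^a$, then $h(a(x_0))=(ga)(w(x_0))$ with $|w|<r/n$, and this is uniformly close to $g(a(x_0))$ for large $n$. By equicontinuity, $g\mapsto g|_D$ therefore extends to a continuous map $Q\to C(D,Z)$.

The open set $G=\{g\in Q\mid g(x_0)\in D\}$ is contained in $\ol A$. It is thus a locally compact metrizable local group acting locally at $x_0$, and $Gx_0=D$ by density and the compactness of $Q$. Let $K=\{k\in Q\mid k(x_0)=x_0\}$. The proofs of Lemmas~\ref{l:transitive} and~\ref{l:analytic} apply with $Q$ in place of $P$: the required rules for products and conjugation hold because $G$ is a neighborhood of $K$ on which the group identities are valid. So there is a chart around $x_0$ in which every element of $K$ is analytic near $x_0$.

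Finally, let $h\in\ol\HH$ be the identity on an open set whose closure contains $x\in\dom h$. By Lemma~\ref{l:P}, $\ol\HH$ has a single orbit, so after a conjugation we may assume that $x=x_0$. Then $h(x_0)=x_0$, and near $x_0$ the map $h$ is the limit of a sequence $s_n\in\Gamma$ with $|s_n|\to0$. A subsequence converges in $Q$ to an element of $K$, which agrees with $h$ near $x_0$. Thus $h$ is analytic on a ball around $x_0$ in the chart. It is the identity on a non-empty open subset of this ball, and hence on the whole ball.
\end{proof}

\end{document}
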